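\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mc}{\mathcal}

\title{Resonances for Thin Barriers on Convex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the resonances nearest the real axis for $-\Delta+h^{-\alpha}V_0\delta_\Gamma$ at frequencies $\Re\lambda\sim h^{-1}$. Here $\Gamma$ is any smooth convex closed plane curve with curvature $\kappa>0$, and $V_0$ is any smooth positive function. For every $\alpha\geq5/6$, these resonances occur in pairs, are given modulo $O(h^\infty)$ by a quantization condition, and lie on curves determined by the mean value of $\kappa^{4/3}V_0^{-2}$. No pinching condition is needed. For $\alpha<5/6$, we show that the known logarithmic resonance free region is optimal on every such curve, outside a negligible set of coupling constants.
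\end{abstract}

\maketitle

\section{Introduction}

A wave enclosed by a thin wall gives up part of its energy at each reflection. Delta potentials on a hypersurface provide a model for such walls, and are used to describe quantum corrals \cite{Heller} and leaky quantum graphs \cite{Exner}. A scattering resonance $\lambda$ of the model corresponds to a state with frequency $\Re\lambda$ and decay rate $-\Im\lambda$. The waves that survive longest are therefore governed by the resonances nearest the real axis.

Let $\Omega\subset\R^2$ be a bounded convex domain of diameter $d$, whose boundary $\Gamma$ is smooth and has length $L$ and curvature $\kappa>0$. Let $V_0\in C^\infty(\Gamma)$ be positive. We consider
\[
-\Delta+V\delta_\Gamma,\qquad V=h^{-\alpha}V_0,
\]
defined by the quadratic form $\|\nabla u\|^2+\int_\Gamma V|u|^2ds$ on $H^1(\R^2)$. Its resonances are the poles of the continuation of $(-\Delta+V\delta_\Gamma-\lambda^2)^{-1}$ from the first quadrant to $\Re\lambda>0$. The size of the resonance free region is measured by
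\[
\gamma(h):=\inf\{-\Im\lambda:\ \lambda\text{ is a resonance},\ h^{-1}\leq\Re\lambda\leq2h^{-1}\}.
\]
Let $-\zeta_1>-\zeta_2>\cdots$ be the zeros of the Airy function, and put
\[
C_k:=2^{1/3}\pi\Ai'(-\zeta_k)^2,\qquad C_k':=2^{1/3}\pi\Ai'(-\zeta_k)\Bi'(-\zeta_k).
\]

Logarithmic resonance free regions for general hypersurfaces were found by Galkowski and Smith \cite{GS}. Galkowski \cite{Circle} then treated the unit circle with constant $V_0$ and $\alpha\leq1$, and discovered a transition at $\alpha=5/6$. Below this value the resonance free region is logarithmic. From $\alpha=5/6$ on, glancing waves produce bands of resonances at $-\Im\lambda\sim C_kV_0^{-2}h^{2\alpha-5/3}$ when $h\Re\lambda\to1$. For related problems on the line see \cite{DM,DMW}.

The strongest general result that we know of is Galkowski's quantum Sabine law \cite[Theorem 2]{Sabine}. It applies to strictly convex domains in any dimension, and to pseudodifferential potentials, when $\alpha\leq1$. In our setting, for $5/6\leq\alpha\leq1$ and $\Re\lambda=h^{-1}+O(1)$, it shows that bounded values of $-h^{5/3-2\alpha}\Im\lambda$ lie within $o(1)$ of the intervals
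\begin{equation}\label{e:old}
\big[C_k\min_\Gamma\kappa^{4/3}V_0^{-2},\ C_k\max_\Gamma\kappa^{4/3}V_0^{-2}\big],\qquad k\geq1.
\end{equation}
Consecutive intervals are disjoint only under a pinching condition, and the bounds are shown there to be sharp only for the disk.

Our first theorem replaces each interval in \eqref{e:old} by a single point, removes the restriction $\alpha\leq1$, and finds the resonances individually. Write
\[
\av(F):=\frac1L\int_\Gamma F\,ds,\qquad B:=\av(\kappa^{4/3}V_0^{-2}),\qquad \mu_m:=\frac{2\pi m}{L}.
\]

\begin{theorem}\label{t:1}
Let $\alpha\geq5/6$ and $\beta=\min(\frac13,\alpha-\frac23)$. For each $k\geq1$ and small $h$, there are numbers $\lambda_{m,k}(h)$, indexed by the integers $m$ with $\frac12\leq h\mu_m\leq3$, which satisfy, uniformly in $m$,
\begin{align}
\Re\lambda_{m,k}&=\mu_m+2^{-1/3}\zeta_k\av(\kappa^{2/3})\mu_m^{1/3}-\av(\kappa V_0^{-1})\mu_mh^\alpha\label{e:re}\\
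&\qquad-C_k'B\mu_m^{5/3}h^{2\alpha}+O(h^\beta),\nonumber\\
-\Im\lambda_{m,k}&=\big(C_kB+O(h^\beta)\big)\mu_m^{5/3}h^{2\alpha},\label{e:im}
\end{align}
and which have the following properties.
\begin{enumerate}
\item For every $M>0$ there is $k_0$ such that, for every $n$ and all sufficiently small $h$, each resonance with
\[
h^{-1}\leq\Re\lambda\leq2h^{-1},\qquad-\Im\lambda\leq Mh^{2\alpha-5/3}
\]
lies within $h^n$ of some $\lambda_{m,k}$ with $k\leq k_0$.
\item For every $k$, every sufficiently large $n$ and all sufficiently small $h$, each disk $|\lambda-\lambda_{m,k}|<h^n$ contains exactly two resonances, counted with multiplicity.
\end{enumerate}
In particular,
\[
\gamma(h)=\big(C_1B+O(h^\beta)\big)h^{2\alpha-5/3}.
\]
\end{theorem}

\begin{remark}
It follows that, in the plane, the resonance free region given by \eqref{e:old} is optimal if and only if $V_0$ is a constant multiple of $\kappa^{2/3}$. When $V_0=1$, Jensen's inequality gives $B\geq(2\pi/L)^{4/3}$. Thus the circle is the unique curve of a given length for which the constant $C_1B$ is smallest.
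\end{remark}

The second theorem concerns the remaining values of $\alpha$.

\begin{theorem}\label{t:2}
Let $\alpha<5/6$. Then for small $h$,
\begin{equation}\label{e:log}
\gamma(h)\geq\frac{1-\alpha}d\log h^{-1}-C.
\end{equation}
If $\alpha\neq0$, there is a set $E\subset(0,1)$ with $|E\cap(0,h)|=o(h)$ such that
\begin{equation}\label{e:lim}
\lim_{h\to0,\ h\notin E}\frac{\gamma(h)}{\log h^{-1}}=\frac{1-\alpha}d.
\end{equation}
If $\alpha=0$, then for almost every $t>0$, \eqref{e:lim} holds with $E=\emptyset$ for the potential $tV_0$.
\end{theorem}

The region \eqref{e:log} is due to Galkowski \cite{Memoir,Sabine}, and we recover it from estimates needed for \eqref{e:lim}. Its optimality was known for the disk \cite{Circle}, and along a sequence of $h$ for generic domains and potentials \cite[Theorem 1.2]{Memoir}. In \eqref{e:lim} nothing is assumed about the billiard in $\Omega$. The diameters may be degenerate or infinite in number, and their iterates may have the same lengths as other closed orbits.

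\begin{remark}
We do not know whether $E$ can always be taken empty. It arises because closed orbits of equal length might cancel in a trace, and we separate them by their degree in the coupling constant. We do not treat higher dimensions.
\end{remark}

The proof of Theorem \ref{t:1} begins with an energy estimate, which forces slowly decaying states to have mass at tangential frequencies $\pm\lambda+O(\lambda^{1/3})$. At these frequencies the single layer operator is an ordinary semiclassical pseudodifferential operator with parameter $\lambda^{-1/3}$. This reduces the problem to first order differential equations on $\Gamma$, whose monodromy produces the mean value $B$.

Several ingredients are classical. The first two terms of \eqref{e:re} are those of Dirichlet whispering gallery modes \cite{KR,BB}, and Lemma \ref{l:symbol} uses the boundary layer method of \cite{BB}. Complex scaling up to a convex boundary comes from \cite{HL,SZ2}, and a regularized square root like that in Lemma \ref{l:ext} appears in \cite{ADL}. Averaging of the damping along rays is familiar from the damped wave equation \cite{Sj}. Deducing resonances from traces at iterates of a closed orbit follows \cite{SZ1,Vainberg,Memoir}.

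Section \ref{s:prelim} reduces the problem to $\Gamma$ and studies the single layer potential. Section \ref{s:free} proves that resonances are absent from the stated regions. Section \ref{s:exist} constructs the resonances and completes both proofs.

\section{Preliminaries}\label{s:prelim}

We write $\mu=\Re\lambda$ and $\hbar=\mu^{-1/3}$. Unless stated otherwise, $h$ is small and $\frac14\leq h\mu\leq4$. We let $V=\sigma V_0$, where $\sigma h^\alpha$ lies in a fixed compact subset of $(0,\infty)$. Fix an even function $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. Unmarked norms are $L^2$ norms or operator norms on $L^2$. A superscript $t$ denotes the transpose for the bilinear pairing on $\Gamma$.

\subsection{Airy functions}
We use standard facts from \cite[Chapter 9]{NIST}. Let
\[
A(z):=\Bi(z)+i\Ai(z)=2e^{\pi i/6}\Ai(e^{2\pi i/3}z).
\]
Then $\Ai A'-\Ai'A=1/\pi$, and $A$ has no real zeros. Together with their derivatives, $\Ai$ decays superexponentially in $|\arg z|\leq\pi/6$ and $A$ does so in $|\arg z+2\pi/3|\leq\pi/6$. Every solution of $w''=zw$ satisfies
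\begin{equation}\label{e:ladder}
(\partial_z^2-z)w^{(l)}=lw^{(l-1)}.
\end{equation}
The Wronskian gives
\begin{equation}\label{e:taylor}
\pi(\Ai A)(-\zeta_k+z)=-z+2^{-1/3}(C_k'+iC_k)z^2+O(z^3).
\end{equation}
Since $\Ai'(-\zeta_k)^2=\int_{-\zeta_k}^\infty\Ai^2$, the sequence $C_k$ is strictly increasing.

\subsection{Reduction to the boundary}
Let $\bx(s)$ parametrize $\Gamma$ by arclength, let $\nu$ be the outward normal, and put $D_s=-i\partial_s$. With $\Phi=\frac i4H_0^{(1)}$ and $r=|\bx-\by|$, define
\[
\mc S\varphi(\bx):=\int_\Gamma\Phi(\lambda r)\varphi(\by)\,ds(\by),\qquad G\varphi:=\mc S\varphi|_\Gamma,\qquad T(\lambda):=I+VG(\lambda).
\]
The operator $G$ is Hilbert--Schmidt and $G^t=G$. By \cite{GS}, $\lambda$ is a resonance exactly when $T(\lambda)$ has a kernel in $L^2(\Gamma)$. By its multiplicity we mean its order as a zero of the regularized determinant $\det_2T$. There are no resonances in the open first quadrant.

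Throughout, $u=\mc S\varphi$ and $f=G\varphi$. The interior and exterior normal derivatives of $u$ satisfy $\partial_\nu u_--\partial_\nu u_+=\varphi$, and Green's formula gives
\begin{equation}\label{e:flux}
\Im\la\partial_\nu u_-,f\ra=-\Im(\lambda^2)\|u\|_{L^2(\Omega)}^2.
\end{equation}
Let $\mc N$ be the double layer operator on $\Gamma$, with kernel $\partial_{\nu(\by)}\Phi(\lambda r)$. We quote from \cite[Theorem 1.4]{Memoir} that for $|\Im\lambda|\leq M$ and $\mu$ large,
\begin{equation}\label{e:layer}
\|G\|\leq C\mu^{-2/3},\qquad\|\mc N\|\leq C.
\end{equation}
Since $\partial_\nu u_\pm=(\mp\frac12+\mc N^t)\varphi$, this implies $\|\partial_\nu u_\pm\|\leq C\|\varphi\|$.

The following familiar argument extends bounds away from the real axis.

\begin{lemma}\label{l:PL}
Let $\mc T(\lambda)$ map $L^2(\Gamma)$ to $L^2(\Omega)$ or $L^2(\Gamma)$, with kernel $\lambda a(\bx,\by)H_l^{(1)}(\lambda r)$, where $l\in\{0,1\}$. Assume that $a$ is real, bounded and zero for $r>R$, and that $a=O(r^l)$ if the target is $L^2(\Gamma)$. If $\mc T(\lambda)$ is bounded as $\lambda\to+\infty$, then
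\[
\|\mc T(\lambda)\|\leq Ce^{R(\Im\lambda)_-},\qquad|\lambda|\geq1,\quad|\arg\lambda|\leq\pi.
\]
\end{lemma}
\begin{proof}
Schur's test gives this bound up to a power of $|\lambda|$. On $\arg\lambda=\pm\pi$, the connection formulae \cite[\S10.11]{NIST} express the kernel as a fixed linear combination of the kernel at $|\lambda|$ and its conjugate. Now apply the Phragm\'en--Lindel\"of principle to $\mc T$ in the upper half plane and to $e^{-iR\lambda}\mc T$ in the lower one.
\end{proof}

\subsection{Estimates for the single layer potential}
We use the coordinates $\bx(s)+x\nu(s)$, valid for $x\geq-2x_0$ if $x_0>0$ is small. With $J=1+\kappa(s)x$,
\[
\mc L:=J^{1/2}(\Delta+\lambda^2)J^{-1/2}=\partial_x^2+\partial_sJ^{-2}\partial_s+\lambda^2+q_\Gamma,
\]
where $q_\Gamma=\frac14\kappa^2J^{-2}-\frac12x\kappa''J^{-3}+\frac54(x\kappa')^2J^{-4}$. Put $\omega=e^{\pi i/3}$, and let
\[
\Lambda:=(\mu^2+i\mu^{4/3}-D_s^2)^{1/2},
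\]
where the root has argument in $(0,\pi/2)$.

\begin{lemma}\label{l:ext}
If $|\Im\lambda|\leq M$, then $\|\partial_\nu u_+-i\Lambda f\|\leq C\mu^{2/3}\|f\|$.
\end{lemma}
\begin{proof}
By density we may take $\varphi$ smooth. For $\by\in\overline\Omega$, the squared distance from $\by$ to $\bx(s)+x\nu(s)$ is
\begin{equation}\label{e:rho}
\rho^2=r^2+2r_\nu x+x^2,\qquad r=|\bx(s)-\by|,\quad r_\nu=\nu(s)\cdot(\bx(s)-\by)\geq0.
\end{equation}
For $|\arg x|\leq2\pi/5$ the three terms lie in a sector of opening at most $4\pi/5$, so $|\rho|^2\geq c(r^2+|x|^2)$. Thus $u$ continues holomorphically in $x$ to this sector. It decays exponentially, with its derivatives, on $\omega\R_+$.

For $\by=\bx(s+\tau)$ and $|x|\leq1$, differentiation at fixed $\tau$ gives $\partial_s\rho^2=O(\tau^2)$ and $\partial_x\rho^2=O(\tau^2+|x|)$. Hence $u$, $\partial_su$ and $\partial_xu$ are bounded near the vertex of the sector. By Lindel\"of's theorem, their limits at $0$ along $\omega\R_+$ equal their limits along $\R_+$.

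Let $U(s,t)=(J^{1/2}u)(s,\omega t)$ for $t>0$. With coefficients evaluated at $x=\omega t$, define
\[
\mc B(W,Z):=\iint\big(\omega^{-2}W_tZ_t+J^{-2}W_sZ_s-(\lambda^2+q_\Gamma)WZ\big)\,ds\,dt.
\]
Let $\mc B_0$ be the same form with $J$ replaced by $1$ and $\lambda^2+q_\Gamma$ by $\mu^2+i\mu^{4/3}$. For $g\in C^\infty(\Gamma)$ let $\mc Eg=e^{i\omega t\Lambda}g$. Integration by parts gives
\begin{equation}\label{e:parts}
\begin{aligned}
\mc B(U,Z)&=-\omega^{-1}\int_\Gamma(\partial_\nu u_++\tfrac\kappa2f)Z|_{t=0}\,ds,\\
\mc B_0(\mc Eg,Z)&=-\omega^{-1}\int_\Gamma(i\Lambda g)Z|_{t=0}\,ds.
\end{aligned}
\end{equation}
Set $\vartheta=t/(1+t)$ and
\[
\|Z\|_*^2:=\mu^{4/3}\|Z\|^2+\|\vartheta^{1/2}(1+t)^{-1}Z_s\|^2.
\]
At frequency $\xi$ we have $|e^{i\omega t\Lambda}|\leq e^{-t|\Lambda|/2}$ and $\mu^{4/3}|\Lambda|^{-1}+\xi^2|\Lambda|^{-2}\leq C\mu^{2/3}$. Therefore
\[
\mu^{4/3}\|\mc Eg\|^2+\|\vartheta^{1/2}(1+t)\partial_s\mc Eg\|^2\leq C\mu^{2/3}\|g\|^2.
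\]
Since $|J^{-2}-1|\leq C\vartheta$ and $q_\Gamma$ is bounded, we obtain
\begin{equation}\label{e:diff}
\|\mc Eg\|_*\leq C\mu^{1/3}\|g\|,\qquad|(\mc B-\mc B_0)(\mc Eg,Z)|\leq C\mu^{1/3}\|g\|\|Z\|_*.
\end{equation}

Let $W=U-\mc Ef$, which vanishes at $t=0$. We have $-\Im\omega^{-2}>0$ and $-\Im J^{-2}\geq c\vartheta(1+t)^{-2}$. Taking the imaginary part of $\mc B(W,\overline W)$, and then the real part of $\mc B(W,\vartheta\overline W)$, gives
\begin{multline*}
\|W_t\|^2+\|\vartheta^{1/2}(1+t)^{-1}W_s\|^2+\mu^2\|\vartheta^{1/2}W\|^2\\
\leq C\big(|\mc B(W,\overline W)|+|\mc B(W,\vartheta\overline W)|+\mu\|W\|^2\big).
\end{multline*}
By Poincar\'e's inequality on $0<t<\mu^{-2/3}$, the left side is at least $c\|W\|_*^2$. In particular it absorbs $C\mu\|W\|^2$. If $Z|_{t=0}=0$, then $\mc B(W,Z)=-(\mc B-\mc B_0)(\mc Ef,Z)$ by \eqref{e:parts}. Hence \eqref{e:diff} gives $\|W\|_*\leq C\mu^{1/3}\|f\|$, and the same bound follows for $\|U\|_*$. Finally, by \eqref{e:parts} and $\Lambda^t=\Lambda$,
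\[
\Big|\int_\Gamma(\partial_\nu u_++\tfrac\kappa2f-i\Lambda f)g\,ds\Big|=|(\mc B-\mc B_0)(\mc Eg,U)|\leq C\mu^{2/3}\|f\|\|g\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:int}
If $|\Im\lambda|\leq M$, then $\|\nabla u\|_{L^2(\Omega)}+\mu\|u\|_{L^2(\Omega)}\leq C\|\varphi\|$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:PL} we may assume that $\lambda=\mu$ is real. Choose $\phi\in C^\infty(\overline\Omega)$ with positive definite Hessian and $\nabla\phi=\nu$ on $\Gamma$. For example, take a regularized maximum of $x+x^2$, defined for $-x_0\leq x\leq0$, and $\delta|\bx|^2-x_0/3$, with $\delta>0$ small. The multiplier $2\nabla\phi\cdot\nabla u+(\Delta\phi)u$ gives Rellich's identity
\begin{multline*}
\int_\Omega\big(2\nabla^2\phi(\nabla u,\nabla\bar u)-\tfrac12\Delta^2\phi\,|u|^2\big)\\
=\int_\Gamma\big(|\partial_\nu u_-|^2+\mu^2|f|^2-|f'|^2+\Delta\phi\Re(\bar f\partial_\nu u_-)-\tfrac12\partial_\nu\Delta\phi\,|f|^2\big).
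\end{multline*}
By \eqref{e:layer} and Lemma \ref{l:ext}, $\mu^2\|f\|^2-\|f'\|^2\leq\|\Lambda f\|^2\leq C\|\varphi\|^2$. So the right side is at most $C\|\varphi\|^2$. To conclude, use $\mu^2\|u\|_{L^2(\Omega)}^2\leq\|\nabla u\|_{L^2(\Omega)}^2+\|f\|\|\partial_\nu u_-\|$.
\end{proof}

\subsection{The single layer operator near glancing}

\begin{lemma}\label{l:symbol}
There are functions $g_j(s,\eta)$, smooth in $s$ and entire in $\eta$, with the following property. If $\xi\in\frac{2\pi}L\mathbb Z$, and both $\Im\lambda$ and $\eta=\lambda^{-1/3}(\xi-\lambda)$ are bounded, then for every $n$,
\[
\lambda^{2/3}Ge^{i\xi s}=e^{i\xi s}\sum_{j<n}\lambda^{-j/3}g_j(s,\eta)+O_{L^\infty}(\hbar^n).
\]
Moreover,
\begin{equation}\label{e:g0}
g_0=\pi(2\kappa)^{-1/3}(\Ai A)(2^{1/3}\kappa^{-2/3}\eta),
\end{equation}
and $g_1$ is $\kappa'$ times a smooth function of $(\kappa,\eta)$.
\end{lemma}
\begin{proof}
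Put $y=\lambda^{2/3}x$ and $z=(2\kappa)^{1/3}(\eta/\kappa-y)$. Taylor expansion gives
\begin{equation}\label{e:formal}
\lambda^{-4/3}e^{-i\xi s}\mc Le^{i\xi s}\sim\mc L_0+2i\lambda^{-1/3}\partial_s+\sum_{j\geq2}\lambda^{-j/3}\mc L_j,
\end{equation}
where $\mc L_0=\partial_y^2+2(\kappa y-\eta)=(2\kappa)^{2/3}(\partial_z^2-z)$. The other $\mc L_j$ are differential operators in $s$ with coefficients polynomial in $(y,\eta)$.

Let $w_-=\Ai$ and $w_+=A$. Consider the finite sums $\sum_lc_l(s,\eta)w_\pm^{(l)}(z)$ with $c_l$ smooth in $s$ and entire in $\eta$. By \eqref{e:ladder}, each of these two spaces is preserved by $y$ and $\partial_s$, and is mapped onto itself by $\mc L_0$. We can therefore find formal null solutions $a^\pm=\sum\lambda^{-j/3}a_j^\pm$ of \eqref{e:formal} with coefficients in these spaces. Since the Wronskian of $w_\pm$ is nonzero, adding multiples of $w_\pm$ at each step achieves
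\[
a^-=a^+,\qquad\partial_ya^--\partial_ya^+=1\qquad\text{at }y=0.
\]
The first terms are $a_0^\pm=\pi(2\kappa)^{-1/3}w_\mp(z|_{y=0})w_\pm(z)$. Set $g_j=a_j^\pm|_{y=0}$. This gives \eqref{e:g0}, and the form of $g_1$ follows from $\mc L_0a_1^\pm=-2i\kappa'\partial_\kappa a_0^\pm$.

On the contour $x\in[-2x_0,0]\cup\omega[0,2x_0]$ define
\[
U=\lambda^{-2/3}\chi(|x|/x_0)e^{i\xi s}\sum_{j<n+4}\lambda^{-j/3}a_j^\pm,
\]
using $a^-$ on the first segment and $a^+$ on the second. These functions decay superexponentially in $|y|$, so $\mc LU=O(\hbar^{n+2})$ on each segment. For $\by\in\Omega$ near $\Gamma$, apply Green's formula on both segments to $U$ and $F=J^{1/2}\Phi(\lambda\rho)$, with $\rho$ as in \eqref{e:rho}. The jump conditions give
\[
(J^{-1/2}U)(\by)=\mc S(e^{i\xi s})(\by)-\iint F\,\mc LU\,dx\,ds.
\]
On the complex segment, $0\leq\arg\rho\leq\pi/3$ and $|\rho|\geq c|x|$. Thus $F$ is integrable on the whole contour, uniformly in $\by$ and $\lambda$. Letting $\by$ tend to $\Gamma$ proves the lemma.
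\end{proof}

For $a$ in a bounded subset of $C_c^\infty(\Gamma\times\R)$, define
\[
\Op(a)e^{i\xi s}:=a\big(s,\hbar(\xi-\mu)\big)e^{i\xi s}.
\]
We write $\equiv$ for equality modulo $O(h^\infty)$ in norm, and $\Psi$ for the class of operators $\equiv\Op(a)$. Up to conjugation by $e^{i\mu s}$, these are the usual $\hbar$-pseudodifferential operators. The composition formula $a\#b\sim\sum_l\frac{\hbar^l}{l!}\partial_\eta^la\,D_s^lb$, elliptic parametrices and the sharp G\aa rding inequality are thus available uniformly in $\mu$ \cite{Zw}.

Set
\[
\e:=\lambda^{2/3}/\sigma,\qquad P:=\e V_0^{-1}T=\e V_0^{-1}+\lambda^{2/3}G=P^t,
\]
and suppose that $\e$ and $\Im\lambda$ are bounded. For $\chi_1=\chi_1(\eta)\in C_c^\infty$, Lemma \ref{l:symbol} shows that $P\Op(\chi_1)\in\Psi$, since only $O(\hbar^{-1})$ frequencies are involved. Applying this with the orientation of $\Gamma$ reversed, and transposing, gives $\Op(\chi_1)P(I-\Op(\chi_2))\equiv0$ if $\chi_2(\eta)=1$ near the support of $\chi_1$. Hence multiplication by $P$ on either side preserves $\Psi$. In such products $P$ has the symbol $p(s,\eta_\lambda)$, where
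\begin{equation}\label{e:p}
\begin{gathered}
p\sim p_0+\sum_{j\geq1}\lambda^{-j/3}g_j,\qquad p_0=\e V_0^{-1}+g_0,\\
\eta_\lambda=(\mu/\lambda)^{1/3}(\eta-i\hbar\Im\lambda)=\eta+O(\hbar).
\end{gathered}
\end{equation}
In the variable $\eta_\lambda$, the composition formula holds with $\lambda^{-1/3}$ in place of $\hbar$.

\section{Resonance Free Regions}\label{s:free}

\subsection{Analysis away from glancing}
The next estimate holds for every $\alpha$. Let $Z=\Op(\chi(\eta/K))$, so that $Z+Z^t$ localizes to frequencies $||\xi|-\mu|\leq2K\mu^{1/3}$.

\begin{lemma}\label{l:apriori}
For every $M$ there is $K$ such that, if $|\Im\lambda|\leq M\min(1,\mu^{5/3}\sigma^{-2})$, then
\[
\|\varphi\|\leq C\|(Z+Z^t)\varphi\|+C(1+\sigma\mu^{-2/3})\|T\varphi\|.
\]
\end{lemma}
\begin{proof}
Let $\psi=T\varphi=\varphi+Vf$, so that $\|\varphi\|\leq\|\psi\|+C\sigma\|f\|$. This proves the estimate if $\|\psi\|\geq\min(\sigma,\mu^{2/3})\|f\|$. Otherwise $\|\varphi\|\leq C\sigma\|f\|$, and Lemmas \ref{l:ext} and \ref{l:int} give
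\begin{equation}\label{e:bc}
\begin{gathered}
\|\partial_\nu u_--(i\Lambda-V)f\|\leq C\mu^{2/3}\|f\|,\\
\|\nabla u\|_{L^2(\Omega)}+\mu\|u\|_{L^2(\Omega)}\leq C\sigma\|f\|.
\end{gathered}
\end{equation}
Until $K$ is fixed, constants are independent of $K$, and $h$ is small depending on $K$.

\emph{Hyperbolic frequencies.} Since $V$ is real, \eqref{e:flux} and \eqref{e:bc} give
\[
\Re\la\Lambda f,f\ra\leq C(\mu^{2/3}+\mu^{-1}\sigma^2|\Im\lambda|)\|f\|^2\leq C\mu^{2/3}\|f\|^2.
\]
The multiplier $\Re\Lambda$ is positive, and is at least $cK^{1/2}\mu^{2/3}$ for $|\xi|\leq\mu-K\mu^{1/3}$. These frequencies therefore contribute at most $CK^{-1/2}\|f\|^2$ to $\|f\|^2$.

\emph{Elliptic frequencies.} Let $Y$ be the multiplier equal to $1-\chi(2\hbar(|\xi|-\mu)/K)$ for $|\xi|\geq\mu$, and to $0$ otherwise. On its support, $\Lambda_0=(\xi^2-\mu^2)^{1/2}$ satisfies
\[
\Lambda_0\geq cK^{1/2}\mu^{2/3},\qquad|\xi|\Lambda_0^{-3/2}\leq CK^{-3/4},\qquad i\Lambda=-\Lambda_0+O(\mu^{2/3}).
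\]
Hence $v=\chi(x/x_0)e^{x\Lambda_0}Y^2f$, defined for $x\leq0$, satisfies
\[
\|x\nabla v\|+\mu\|xv\|+\|v\|\leq CK^{-3/4}\|f\|.
\]
Green's formula reads
\[
\la\partial_\nu u_-,Y^2f\ra=\iint(u_x\bar v_x+J^{-2}u_s\bar v_s-\lambda^2u\bar v)J\,dx\,ds.
\]
By \eqref{e:bc}, replacing $J$ by $1$ and $\lambda^2$ by $\mu^2$ changes the integral by $O(K^{-3/4}\sigma\|f\|^2)$. Integration by parts shows that the new integral is $\la\Lambda_0Yf,Yf\ra$, up to an error $O(h^\infty)\|f\|^2$ from the cutoff. Comparing with \eqref{e:bc}, we find
\[
2\la\Lambda_0Yf,Yf\ra+\Re\la Vf,Y^2f\ra\leq C(\mu^{2/3}+K^{-3/4}\sigma)\|f\|^2.
\]
Since $\|[Y,V_0]\|\leq C\hbar$, the left side is at least
\[
c(K^{1/2}\mu^{2/3}+\sigma)\|Yf\|^2-C\sigma\hbar\|f\|^2.
\]
Thus $\|Yf\|^2\leq CK^{-1/2}\|f\|^2$.

We can now fix $K$ so that $\|f\|\leq2\|(Z+Z^t)f\|$. Commuting $V$ with $Z+Z^t$ gives $\sigma\|f\|\leq C\|(Z+Z^t)Vf\|$. Since $Vf=\psi-\varphi$, the lemma follows.
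\end{proof}

\subsection{Analysis at glancing ($\alpha\geq5/6$)}\label{s:glance}
Here $\sigma=h^{-\alpha}$, so that $|\e|^2\leq C\hbar$. The real zeros of $g_0$ are simple and form the disjoint curves
\[
\Sigma_k=\{\eta=\eta_k(s)\},\qquad\eta_k=-2^{-1/3}\zeta_k\kappa^{2/3}.
\]
Fix $k$. For small $r_k>0$ and all sufficiently small complex $\e$, the function $p_0$ has exactly one zero $b_{k,0}(s,\e)$ in $|\eta-\eta_k|<r_k$. By \eqref{e:taylor} and \eqref{e:g0},
\begin{equation}\label{e:b0}
b_{k,0}=\eta_k+\e\kappa V_0^{-1}+(C_k'+iC_k)\e^2\kappa^{4/3}V_0^{-2}+O(\e^3).
\end{equation}
Treating $\e$ as an independent parameter, we seek formal series $q=\sum\lambda^{-j/3}q_j(s,\eta,\e)$ and $b_k=\sum\lambda^{-j/3}b_{k,j}(s,\e)$ such that
\begin{equation}\label{e:factor}
p=q\,(\eta-b_k)-\sum_{l\geq1}\frac{\lambda^{-l/3}}{l!}\partial_\eta^lq\,D_s^lb_k.
\end{equation}
The right side is the composition of $q$ with $\eta-b_k$. Take $q_0=p_0/(\eta-b_{k,0})$, which has no zeros in the disk. At order $j$ the equation is $q_j(\eta-b_{k,0})-q_0b_{k,j}=F_j$, with $F_j$ already known. Evaluation at $\eta=b_{k,0}$ determines $b_{k,j}$, and division determines $q_j$. All coefficients are smooth in $s$, holomorphic in $(\eta,\e)$ on a domain independent of $j$, and independent of $\alpha$.

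At $\e=0$, the function $F_1=g_1+\partial_\eta q_0D_sb_{k,0}$ is $\kappa'$ times a function of $(\kappa,\eta)$. So $b_{k,1}(s,0)$ is $\kappa'$ times a function of $\kappa$, and
\begin{equation}\label{e:b1}
\int_\Gamma b_{k,1}(s,0)\,ds=0.
\end{equation}

We now put $\e=\lambda^{2/3}/\sigma$ and sum the series, keeping a number of terms that tends to infinity sufficiently slowly as $h\to0$. Then
\[
\Theta_k(\lambda):=L\lambda+\lambda^{1/3}\int_\Gamma b_k\,ds=L\lambda+O(h^{-1/3})
\]
is holomorphic for $\frac1{10}<h\Re\lambda<10$, $h|\Im\lambda|<1$. By Cauchy's estimate, $\Theta_k'=L+O(h^{2/3})$ for $h\lambda$ in compact subsets of this rectangle. For $\frac15\leq h\mu_m\leq5$, we define $\lambda_{m,k}$ by the quantization condition
\begin{equation}\label{e:BS}
\Theta_k(\lambda_{m,k})=2\pi m.
\end{equation}
Rouch\'e's theorem gives a unique solution, and $\lambda_{m,k}=\mu_m+O(h^{-1/3})$. Integrating $\Theta_k'$ vertically gives
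\begin{equation}\label{e:vertical}
-\Im\lambda_{m,k}=\big(L^{-1}+O(h^{2/3})\big)\Im\Theta_k(\Re\lambda_{m,k}).
\end{equation}
For bounded $\Im\lambda$, \eqref{e:b0} gives $\Im(\lambda^{1/3}b_k)=O(1+|\e|^2/\hbar)=O(1)$. It follows that $\Im\lambda_{m,k}=O(1)$, and that the functions
\[
e_\pm(s):=\exp\Big(\pm i\int_0^s(\lambda+\lambda^{1/3}b_k)\,ds'\Big)
\]
have modulus comparable to $1$ on $[0,L]$. They are annihilated, respectively, by
\[
\mc D_k^+:=\lambda^{-1/3}(D_s-\lambda)-b_k,\qquad\mc D_k^-:=(\mc D_k^+)^t.
\]

\begin{lemma}\label{l:main}
Let $M>0$ and let $k_0$ be sufficiently large. For $|\Im\lambda|\leq Mh^{2\alpha-5/3}$, there are continuous linear functionals $c_k^\pm$ on $L^2(\Gamma)$, $k\leq k_0$, such that
\begin{gather}
\|\varphi\|\leq h^{-C}\|T\varphi\|+C\sum_{k\leq k_0,\,\pm}|c_k^\pm(\varphi)|,\label{e:m1}\\
\min_m|\lambda-\lambda_{m,k}|\,|c_k^\pm(\varphi)|\leq h^{-C}\|T\varphi\|+O(h^\infty)\|\varphi\|.\label{e:m2}
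\end{gather}
\end{lemma}
\begin{proof}
Take $K$ from Lemma \ref{l:apriori}, and $k_0$ such that $\eta_k<-3K$ for $k>k_0$. Let $X_k=\Op(\chi_k)$, where $\chi_k=1$ near $\Sigma_k$. We choose the $\chi_k$ with disjoint supports, contained in $|\eta-\eta_k|<r_k/4$ and meeting no other $\Sigma_j$. Let $Q_k$ be the quantization of a compactly supported symbol equal to $q(s,\eta_\lambda,\e)$ on $|\eta-\eta_k|<r_k/2$. Products of these quantizations with $\mc D_k^+$ belong to $\Psi$, and \eqref{e:factor} gives
\begin{equation}\label{e:opfactor}
PX_k\equiv Q_k\mc D_k^+X_k,\qquad X_kP\equiv X_kQ_k\mc D_k^+.
\end{equation}
Define the smooth functions $v_k^+=X_k\varphi$ and $v_k^-=(X_kQ_k)^t\varphi$, and put $c_k^\pm(\varphi)=v_k^\pm(0)$.

Below, the letters $E$ denote bounded operators. The commutator $[P,X_k]$ is microsupported where $P$ is elliptic. Left and right parametrices therefore give $PX_k\equiv EP$ and $X_kP\equiv PE'$. We use the first relation together with the ellipticity of $Q_k$, and we transpose the second. By \eqref{e:opfactor}, this yields
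\begin{equation}\label{e:ode}
\|\mc D_k^\pm v_k^\pm\|\leq C\|P\varphi\|+O(h^\infty)\|\varphi\|.
\end{equation}
Ellipticity also gives
\[
Z\equiv E_0P+\sum_kE_kX_k\equiv PE_0'+\sum_kX_kQ_kE_k'.
\]
Transposing the second identity, we obtain
\[
\|(Z+Z^t)\varphi\|\leq C\|P\varphi\|+C\sum_{k,\pm}\|v_k^\pm\|+O(h^\infty)\|\varphi\|.
\]
By variation of constants,
\[
v_k^\pm(s)=c_k^\pm(\varphi)e_\pm(s)+O\big(\hbar^{-1}\|\mc D_k^\pm v_k^\pm\|\big),\qquad0\leq s\leq L.
\]
Together with \eqref{e:ode}, Lemma \ref{l:apriori} and $\|P\varphi\|\leq C\|T\varphi\|$, this proves \eqref{e:m1}. Next, $v_k^\pm(L)=v_k^\pm(0)$ and $e_\pm(L)=e^{\pm i\Theta_k(\lambda)}$. Since $\Im\Theta_k$ is bounded,
\[
|1-e^{\pm i\Theta_k(\lambda)}|\geq c\operatorname{dist}(\Theta_k(\lambda),2\pi\mathbb Z)\geq c'\min_m|\lambda-\lambda_{m,k}|,
\]
and \eqref{e:m2} follows.
\end{proof}

Let $\varrho(\lambda)$ be the distance from $\lambda$ to $\{\lambda_{m,k}:k\leq k_0\}$. The operator $T$ is Fredholm of index zero. Hence in the strip of Lemma \ref{l:main}, for every $n$ and small $h$,
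\begin{equation}\label{e:resolvent}
\|T(\lambda)^{-1}\|\leq h^{-C}/\varrho(\lambda)\qquad\text{if }\varrho(\lambda)\geq h^n,
\end{equation}
with $C$ independent of $n$. This proves part (1) of Theorem \ref{t:1}.

\subsection{The logarithmic region ($\alpha<5/6$)}\label{s:log}
We begin on the real axis.

\begin{lemma}\label{l:real}
If $\alpha<5/6$, then $\|T(\mu)^{-1}\|\leq C(1+\sigma\mu^{-2/3})$.
\end{lemma}
\begin{proof}
If $\e=\mu^{2/3}/\sigma$ is large, this follows from \eqref{e:layer}. Suppose then that $\e$ is bounded, and note that $\hbar=o(\e^2)$. By \eqref{e:g0}, $\Im g_0\geq c|\Re g_0|^2$ for real $\eta$ in a compact set. So for a small constant $c_1>0$,
\[
\Im p_0+c_1\e\Re p_0\geq c_1\e^2V_0^{-1}-Cc_1^2\e^2\geq c'\e^2.
\]
The sharp G\aa rding inequality gives
\[
(c'\e^2-C\hbar)\|Z\varphi\|\leq C\|PZ\varphi\|\leq C\e\|T\varphi\|+C\hbar\|\varphi\|.
\]
Reversing the orientation gives the same bound for $Z^t$. Now apply Lemma \ref{l:apriori}.
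\end{proof}

Choose $a>0$ such that $(1+\sigma\mu^{-2/3})\sigma/\mu\leq h^{4a}$. Given $M$, choose $r_0>0$ with $r_0\leq\min(d/2,a/M)$. Write $G=G_0+G_1$, where $G_0$ has kernel $\chi(2r/r_0)\Phi(\lambda r)$. We claim that for $|\lambda|\geq1$ and $|\arg\lambda|\leq\pi$,
\begin{equation}\label{e:G01}
\|\partial_\lambda G_0\|\leq C|\lambda|^{-1}e^{r_0(\Im\lambda)_-},\qquad\|G_1\|\leq C|\lambda|^{-1}e^{d(\Im\lambda)_-}.
\end{equation}
By Lemma \ref{l:PL}, it suffices to consider large real $\lambda$. The kernel of $\lambda\partial_\lambda G_0$ is that of $\mc N$ multiplied by
\[
\chi(2r/r_0)\,r^2\big/\big((\by-\bx)\cdot\nu(\by)\big).
\]
This function is smooth on $\Gamma\times\Gamma$ because $\kappa>0$. Expanding it in a Fourier series and using \eqref{e:layer} proves the first bound. The kernel of $G_1$ is $\lambda^{-1/2}e^{i\lambda r}$ times a uniformly smooth amplitude supported off the diagonal, where $\partial_s\partial_{s'}r\neq0$. An oscillatory integral operator in one variable with such a phase and amplitude has norm $O(\lambda^{-1/2})$ \cite{Ho}. This proves the second bound.

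\begin{lemma}\label{l:K}
For $|\Im\lambda|\leq M\log h^{-1}$, the operator $I+VG_0$ is invertible, with inverse of norm at most $h^{-1}$. Put $\mc K=(I+VG_0)^{-1}VG_1$ and $\mc K_j=(-VG_0)^jVG_1$. Then
\[
\|\mc K_j\|\leq C_jh^{1-\alpha+aj}e^{d(\Im\lambda)_-},\qquad\|\mc K\|\leq Ch^{1-\alpha}e^{d(\Im\lambda)_-}.
\]
The trace norms satisfy the same bounds with an additional factor $h^{-1}$.
\end{lemma}
\begin{proof}
By \eqref{e:G01}, $\|G_0(\lambda)-G(\mu)\|\leq C\mu^{-1}h^{-a}\log h^{-1}$. The first assertion follows from Lemma \ref{l:real} and a Neumann series.

Let $\Pi_\delta$ be the projection onto frequencies $|\xi|\leq(1-\delta)\mu$. Since $|\partial_sr|<1$ off the diagonal, integration by parts shows that for some $\delta>0$, $G_1=\Pi_\delta G_1\Pi_\delta+O(h^\infty)$ in trace norm. We claim that for each $\delta>0$ there is $\delta'>0$ with
\begin{equation}\label{e:nonglance}
\|G_0\Pi_\delta\|\leq Ch^{1-a},\qquad(I-\Pi_{\delta'})G_0\Pi_\delta\equiv0.
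\end{equation}
Split off the part $G'$ of $G_0$ with kernel $\chi(r/r_1)\Phi(\lambda r)$, where $r_1$ is so small that $|\partial_sr|\geq1-\delta/2$ on its support. The difference $G_0-G'$ is treated like $G_1$, with $r_0$ in place of $d$.

For $|\xi|\leq(1-\delta)\mu$, we have $G'e^{i\xi s}=g(s,\xi)e^{i\xi s}$, where
\[
g=\int\chi(r/r_1)\Phi(\lambda r)e^{i\xi\tau}\,d\tau,\qquad r=|\bx(s+\tau)-\bx(s)|.
\]
Here $r/|\tau|$ is smooth. The region $|\tau|\leq h$ contributes $O(h)$ to each $\partial_s^lg$. Elsewhere the phase $\lambda r+\xi\tau$ has derivative of modulus at least $c\mu$, so the dyadic region $|\tau|\sim2^jh$ contributes $O(2^{-jn}h)$ for every $n$. Note that $e^{r|\Im\lambda|}\leq C2^{Cj}$ on this region. Thus $\partial_s^lg=O(h)$ for all $l$, and expanding $g$ in a Fourier series in $s$ proves \eqref{e:nonglance}.

We also have $(I-\Pi_{\delta/2})V_0\Pi_\delta\equiv0$. Applying \eqref{e:nonglance} $j$ times therefore bounds $\mc K_j$. The bound on $\mc K$ follows from
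\begin{equation}\label{e:Kexp}
\mc K=\sum_{j<n}\mc K_j+(I+VG_0)^{-1}\mc K_n
\end{equation}
with $n$ large. The trace norm bounds hold because $\Pi_\delta$ has rank $O(h^{-1})$.
\end{proof}

Since $T=(I+VG_0)(I+\mc K)$, the resonances in this strip are the zeros of $\det(I+\mc K)$. There are none where $\|\mc K\|<1$. Taking $M>(1-\alpha)/d$ proves \eqref{e:log}.

\section{Construction of Resonances}\label{s:exist}

\subsection{Resonances at glancing}
We return to the setting of Section \ref{s:glance} and finish the proof of Theorem \ref{t:1}.

\emph{Quasimodes.} At $\lambda=\lambda_{m,k}$ the functions $e_\pm$ are periodic. Both $e_+$ and $\overline{e_-}$ have the form $\exp(i\mu s+i\hbar^{-1}\int_0^s\Re b_k)$ times a uniformly smooth amplitude, and $\Re b_k=\eta_k+o(1)$. They are therefore WKB states microlocalized on $\Sigma_k$. In particular, $X_ke_+\equiv e_+$. Also $Ee_+\equiv E^te_-\equiv0$ for every $E\in\Psi$ whose full symbol vanishes near $\Sigma_k$. By \eqref{e:opfactor},
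\[
Pe_+\equiv Q_k[\mc D_k^+,X_k]e_+\equiv0.
\]
Let $\widetilde Q\in\Psi$ be a microlocal inverse of $Q_k$ near $\Sigma_k$. The symbol of $\widetilde QP-\mc D_k^+X_k$ vanishes near $\Sigma_k$, so
\[
P\widetilde Q^te_-\equiv X_k^t\mc D_k^-e_-=0.
\]
The functions $e_+$ and $\widetilde Q^te_-$ have norms comparable to $1$. They are orthogonal modulo $O(h^\infty)$, since their frequencies are near $\mu$ and $-\mu$. Thus $T(\lambda_{m,k})=O(h^\infty)$ on a two dimensional subspace.

\emph{Asymptotics of $\lambda_{m,k}$.} Formula \eqref{e:re} follows by inserting \eqref{e:b0} and \eqref{e:b1} into \eqref{e:BS}. The omitted terms are $O(|\e|^3/\hbar+|\e|+\hbar)=O(h^\beta)$.

For large $\alpha$, the imaginary part in \eqref{e:im} is much smaller than this error. To control it we need the following fact about all terms of the expansion.

\begin{lemma}\label{l:reality}
Let $I_j(\e)=\Im\int_\Gamma b_{k,j}(s,\e)\,ds$ for real $\e$. Then $I_j(0)=I_j'(0)=0$ for every $j$.
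\end{lemma}
\begin{proof}
The functions $I_j$ do not depend on $\alpha$, so we are free to take $\alpha>1$ as large as we wish. Let $\lambda=\lambda_{m,k}$ and $\varphi=e_+$. Then $f\equiv-V^{-1}\varphi$. For any fixed $F\in C^\infty(\Gamma)$ we have $\|\Lambda^*(F\varphi)\|\leq C\mu$, so Lemma \ref{l:ext} gives
\[
\la\partial_\nu u_+,F\varphi\ra=O(\mu/\sigma).
\]
Take $F=V_0^{-1}$, and use \eqref{e:flux} with $\partial_\nu u_-=\varphi+\partial_\nu u_+$. This gives $|\Im\lambda|\|u\|_{L^2(\Omega)}^2\leq C\sigma^{-2}$. Next take $F=1$, and apply Green's formula to $u$ and $\chi(x/x_0)\varphi(s)$. This gives
\[
c\leq|\la\partial_\nu u_-,\varphi\ra|\leq C\mu^2\|u\|_{L^2(\Omega)}.
\]
Thus $|\Im\lambda|\leq C\mu^4\sigma^{-2}$. By \eqref{e:vertical}, with $\e=\mu^{2/3}/\sigma\asymp\hbar^{3\alpha-2}$, we obtain for every $n$
\[
\sum_{j<n}\hbar^j\big(I_j(0)+\e I_j'(0)\big)=O(\hbar^{-7}\e^2+\hbar^n).
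\]
If some $I_j(0)$ were nonzero, the first such term would dominate everything else for large $\alpha$ and $n$. So all $I_j(0)$ vanish. The same argument then applies to the $I_j'(0)$.
\end{proof}

Returning to any $\alpha\geq5/6$, Lemma \ref{l:reality} and \eqref{e:b0} give, for real $\lambda=\mu$,
\[
\Im\Theta_k(\mu)=\mu^{1/3}\e^2\big(LC_kB+O(\e+\hbar)\big).
\]
Together with \eqref{e:vertical}, this proves \eqref{e:im}. Since the $C_k$ are distinct, it follows that the points $\lambda_{m,k}$ with $k\leq k_0$ are at mutual distance at least $ch^{2\alpha-5/3}$.

\emph{Existence and multiplicity.} Fix $\lambda_*=\lambda_{m,k}$. Choose $M$ and $k_0\geq k$ so that Lemma \ref{l:main} applies on $|\lambda-\lambda_*|\leq h^{2\alpha}$. On this disk, $\varrho(\lambda)=|\lambda-\lambda_*|$. By \eqref{e:m1}, \eqref{e:m2} and the separation just proved,
\[
\|\varphi\|\leq h^{-C}\|T(\lambda_*)\varphi\|\qquad\text{if }c_k^+(\varphi)=c_k^-(\varphi)=0.
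\]
Combining this with the quasimodes and the min-max principle, we see that $|T(\lambda_*)|$ has two eigenvalues of size $O(h^\infty)$, and that the rest of its spectrum lies above $h^C$.

Let $\Pi$ be the spectral projection for these two eigenvalues. Since the index is zero, we may write $T(\lambda_*)=\mc U|T(\lambda_*)|$ with $\mc U$ unitary. Put $\widetilde T(\lambda)=T(\lambda)+\mc U\Pi$. Then $\|\widetilde T(\lambda_*)^{-1}\|\leq h^{-C}$. As $\|\partial_\lambda T\|\leq h^{-C}$, a bound of the same form holds on $|\lambda-\lambda_*|\leq h^{n_0}$ for some $n_0\geq2\alpha$.

The operator $\widetilde T^{-1}T=I-\widetilde T^{-1}\mc U\Pi$ is the identity on $\ker\Pi$. So the resonances in this disk, with multiplicity, are the zeros of $\det\mc M$, where $\mc M$ is the $2\times2$ matrix
\[
\mc M(\lambda):=\Pi\widetilde T^{-1}T\Pi.
\]
Its inverse, when it exists, is $\Pi T^{-1}\widetilde T\Pi$. For $h^n\leq|\lambda-\lambda_*|\leq h^{n_0}$, the relation $T(\lambda_*)\Pi\equiv0$ and \eqref{e:resolvent} give
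\[
\|\mc M\|\leq h^{-C}|\lambda-\lambda_*|,\qquad\|\mc M^{-1}\|\leq h^{-C}|\lambda-\lambda_*|^{-1},
\]
with $C$ independent of $n$. Hence on this annulus
\[
\big|\log|\det\mc M|-2\log|\lambda-\lambda_*|\big|\leq2C\log h^{-1}.
\]
Let $N_*$ be the number of zeros in $|\lambda-\lambda_*|<h^n$. Comparing the means of $\log|\det\mc M|$ over the two boundary circles by Jensen's formula gives $|N_*-2|(n-n_0)\leq4C$. So $N_*=2$ for large $n$. This proves part (2). The formula for $\gamma(h)$ follows from parts (1) and (2) and \eqref{e:im}, and the proof of Theorem \ref{t:1} is complete.

\subsection{Resonances normal to the boundary}
Let $\alpha<5/6$. The resonances in Theorem \ref{t:2} come from waves bouncing along a diameter.

\begin{lemma}\label{l:exist}
Let $\delta>0$, and let $I\subset(0,\infty)$ be a compact interval. There is $c>0$ such that the following holds for small $h$. For all $t\in I$ outside a set of measure at most $h^c$, the potential $V=th^{-\alpha}V_0$ has a resonance in
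\begin{equation}\label{e:box}
h^{-1}\leq\Re\lambda\leq\tfrac32h^{-1},\qquad-\Im\lambda\leq\Big(\frac{1-\alpha}d+2\delta\Big)\log h^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
We use Section \ref{s:log} with $M=(1-\alpha)/d+2\delta$. Choose an even function $\hat w\in C_c^\infty((-d/4,d/4))$ with $\hat w\geq0$ and $\hat w(0)=1$. Its inverse Fourier transform $w$ is entire, and $|w(z)|\leq C_n(1+|z|)^{-n}e^{d|\Im z|/4}$ for every $n$. Let $N$ be a large integer. \emph{Exponents denoted by $C$ below are independent of $N$.}

\emph{Step 1: a lower bound for one trace.} For $\Im\lambda\leq-1$, with $-\pi<\arg\lambda<0$, set
\[
\mc A(\lambda):=\lambda^{2N}\int_\R w(x)e^{-2iNd(\lambda+x)}\tr\big(V_0G_1(\lambda+x)\big)^{2N}dx.
\]
The Hilbert--Schmidt norm of $G_1$ is $O(|\lambda|^{-1/2}e^{d|\Im\lambda|})$. Using this for two factors and \eqref{e:G01} for the others, we see that $\mc A$ is holomorphic and $|\mc A(\lambda)|\leq C_N|\lambda|$.

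For $r_0/2\leq r\leq d$, $x\in\R$ and $\tau\to+\infty$, the Hankel asymptotics give
\[
\Phi((x-i\tau)r)=\frac i4\Big(\frac2{\pi\tau r}\Big)^{1/2}e^{\tau r+ixr}\Big(1+O\Big(\frac{1+|x|}\tau\Big)\Big).
\]
Let $\ell\leq2Nd$ be the perimeter of the closed polygon with vertices $\bx(s_1),\dots,\bx(s_{2N})$. Writing the trace as an integral over these vertices, we find
\[
|\mc A(-i\tau)|=\tau^N\Big|\int_{\Gamma^{2N}}a_Ne^{\tau(\ell-2Nd)}\big(\hat w(\ell-2Nd)+O(\tau^{-1})\big)\,ds_1\cdots ds_{2N}\Big|.
\]
Here $a_N\geq0$ is smooth, independent of $\tau$, and positive where $\ell=2Nd$. The set where $\hat w(\ell-2Nd)<1/2$ makes an exponentially small contribution. The function $\ell$ is smooth near an $N$-fold iterate of a diameter, and attains its maximum there. A ball of radius $\tau^{-1/2}$ about this point has volume comparable to $\tau^{-N}$, and $\tau(2Nd-\ell)$ is bounded on it. Hence $|\mc A(-i\tau)|\geq c_N>0$ for large $\tau$.

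Apply the two constants theorem in the half disk $\{|\lambda+i|<2/h,\ \Im\lambda<-1\}$ at the point $-i-i/h$. The harmonic measure of the segment $[1.2/h,1.3/h]-i$ is a positive constant independent of $h$ and $N$. So this segment contains a point $\lambda_0$, independent of $t$, with
\begin{equation}\label{e:lower}
|\mc A(\lambda_0)|\geq h^C.
\end{equation}

\emph{Step 2: expansion in the coupling constant.} Define
\[
\mc IF:=\int_{|x|\leq0.1/h}w(x)e^{-2iNd(\lambda_0+x)}F(\lambda_0+x)\,dx.
\]
Suppose that $F$ is holomorphic and polynomially bounded in $h^{-1}$ on the rectangle between this segment and the line $\Im\lambda=-\theta\log h^{-1}$. Shifting the contour gives
\begin{equation}\label{e:shift}
|\mc IF|\leq C_Nh^{\theta d(2N-1/4)}\sup|F|+O(h^\infty),
\end{equation}
where the supremum is over the bottom side.

Let $F_0=\log\det(I+\mc K)$, defined for $|\Im\lambda|\leq1$ by the series $\sum_{l\geq1}\frac{(-1)^{l+1}}l\tr\mc K^l$. By Lemma \ref{l:K} and \eqref{e:Kexp}, for every $n$,
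\[
F_0=\sum_{j=1}^n\sigma^jF_j(\lambda)+O(h^{an-2}),\qquad|\Im\lambda|\leq1.
\]
Each $F_j$, $j\geq1$, is independent of $\sigma$. It is a linear combination of traces of words of length $j$ in $V_0G_0$ and $V_0G_1$, each containing $V_0G_1$. The word $(V_0G_1)^j$ has coefficient $(-1)^{j+1}/j$.

Consider such a word of length at most $2N$, other than $(V_0G_1)^{2N}$. Since $r_0\leq d/2$, its trace is $O(e^{(2N-1/2)d|\Im\lambda|})$. Taking $\theta$ arbitrarily large in \eqref{e:shift} shows that it contributes $O(h^\infty)$ to $\mc IF_0$. Thus, with $c_j=\mc IF_j$,
\begin{equation}\label{e:poly}
\mc IF_0=\sum_{j=2N}^nc_j\sigma^j+O(h^{an-2}),\qquad c_{2N}=-\frac{\mc A(\lambda_0)}{2N\lambda_0^{2N}}+O(h^\infty).
\end{equation}
By \eqref{e:lower}, $|c_{2N}|\sigma^{2N}\geq h^{2N(1-\alpha)+C}$.

\emph{Step 3: consequences of the absence of resonances.} Suppose that for some $t\in I$ there are no resonances in \eqref{e:box}. Then $F_0$ continues holomorphically to
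\[
h^{-1}<\Re\lambda<\tfrac32h^{-1},\qquad|\Im\lambda|<M\log h^{-1}.
\]
There $\Re F_0$ is at most the trace norm of $\mc K$, hence at most $h^{-C}$. Also $|F_0|\leq h^{-C}$ on the real axis. Apply the Borel--Carath\'eodory inequality on disks centered on the real axis. It gives $|F_0|\leq h^{-C}$ on the rectangle used in \eqref{e:shift}, with $\theta=(1-\alpha)/d+\delta$. Therefore
\[
|\mc IF_0|\leq h^{2N(1-\alpha)+2Nd\delta-C}.
\]
Fix $N$ large, and then $n$ large. Comparison with \eqref{e:poly} shows that
\[
|\mc P(t)|\leq h,\qquad\text{where}\quad\mc P(t):=\sum_{j=2N}^n\frac{c_j}{c_{2N}}(th^{-\alpha})^{j-2N}.
\]
The coefficients of $\mc P$ do not depend on $t$, and $\mc P(0)=1$. So $\mc P(t)=\prod_i(1-t/t_i)$ with at most $n$ factors. One factor has modulus at most $h^{1/n}$, which forces $|t-t_i|\leq Ch^{1/n}$. All such $t$ thus lie in at most $n$ intervals of length $O(h^{1/n})$.
\end{proof}

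We now prove \eqref{e:lim}. Let $E_\delta$ be the set of $h$ for which
\[
\gamma(h)>\Big(\frac{1-\alpha}d+3\delta\Big)\log h^{-1}.
\]
If $h_0\leq h\leq\frac43h_0$, then $[h_0^{-1},\frac32h_0^{-1}]\subset[h^{-1},2h^{-1}]$, and $h^{-\alpha}=th_0^{-\alpha}$ with $t=(h_0/h)^\alpha$.

When $\alpha\neq0$, $|dt/dh|$ is comparable to $h_0^{-1}$. Lemma \ref{l:exist} at $h_0$ then gives $|E_\delta\cap[h_0,\frac43h_0]|\leq Ch_0^{1+c}$. Summing over $h_0=(3/4)^l$ gives $|E_\delta\cap(0,h)|=o(h)$. The sets $E_\delta$ increase as $\delta$ decreases. We may therefore take $E=\bigcup_jE_{1/j}\cap(0,h_j)$, with $h_j\to0$ sufficiently fast.

When $\alpha=0$, the exceptional sets of $t$ in Lemma \ref{l:exist} for $h_0=(3/4)^l$ have summable measures. By the Borel--Cantelli lemma, for almost every $t>0$ and every rational $\delta>0$, the set $E_\delta$ for the potential $tV_0$ contains no small $h$. In view of \eqref{e:log}, this completes the proof of Theorem \ref{t:2}.

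\end{document}
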